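\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title[A criterion for boundedness of Dirichlet kernel]
{Jacobi matrices with exponential decay and a criterion for boundedness of Dirichlet kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Obermaier and Szwarc proved that orthogonal polynomial expansions of continuous functions converge uniformly when the recurrence coefficients are asymptotically geometric and satisfy five further conditions. We remove all five. For coefficients which are merely of geometric size, and for arbitrary measures on lacunary sequences, we give necessary and sufficient conditions. We also show that decay is not necessary: uniform convergence can hold with off-diagonal coefficients bounded away from zero, on a Cantor set of positive capacity. This set disproves a conjecture of Goncharov and Paksoy.
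\end{abstract}
\maketitle

\section{Introduction}

The Fourier series of a continuous periodic function may diverge. By Faber's theorem \cite{F} algebraic polynomials do no better: no system with degrees $0,1,2,\ldots$ is a Schauder basis of $C([a,b])$. On thinner compact sets such bases do exist, and one may ask when they are provided by orthogonal polynomials.

Let $\mu$ be a probability measure with infinite compact support $S\subset\mathbb R$. Its orthonormal polynomials satisfy
\begin{equation}\label{rec}
xp_n=\lambda_np_{n+1}+\beta_np_n+\lambda_{n-1}p_{n-1},\qquad \lambda_n>0,
\end{equation}
and $S$ is the spectrum of the corresponding Jacobi matrix $J$. Put
\begin{gather*}
K_n(x,y)=\sum_{k=0}^np_k(x)p_k(y),\qquad s_nf(x)=\int K_n(x,y)f(y)\,d\mu(y),\\
L_n=\sup_{x\in S}\int|K_n(x,y)|\,d\mu(y).
\end{gather*}
The number $L_n$ is the norm of $s_n$ on $C(S)$, and also on the bounded Borel functions. Hence $s_nf\to f$ uniformly for every $f\in C(S)$ if and only if $\sup L_n<\infty$.

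Boundedness of $L_n$ was proved for little $q$-Legendre polynomials by Obermaier \cite{O}, and for classes of little $q$-Jacobi and little $q$-Laguerre polynomials by Obermaier and Szwarc \cite{OS1,OS2}. The most general result known to us is \cite[Theorem 2]{OS3}. There $\lambda_n^2=\alpha_{n+1}\gamma_n$ and $\beta_n=\alpha_n+\gamma_n$, where $\alpha_n/q^n$ and $\gamma_n/q^n$ have positive limits and $0<q<1$. Five more conditions are imposed. One says that $p_n(0)^2$ is comparable with $s^n$ for some $s>1$. The others are inequalities between the coefficients, which yield nonnegative product linearization and separate the eigenvalues of $J$. In related work, Losev \cite{L} compares lacunary spectral data with the entries of $J$ when the lacunarity constants are large.

Does geometric behavior of the coefficients suffice by itself, and what is the exact condition? We prove the following.

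If $\lambda_{n+1}/\lambda_n\to q\in(0,1]$ and $\beta_n/\lambda_n$ has a finite limit, then $L_n$ is bounded if and only if $q<1$ (Theorem~\ref{ratio}). So the five conditions can be dropped, together with the positivity of $J$. If we know only that $\lambda_n$ is comparable with $q^n$ and $\beta_n=O(q^n)$, then $L_n$ may be unbounded. It is bounded precisely when $S$ is lacunary and the masses satisfy one explicit inequality (Theorem~\ref{geom}). This inequality in fact decides the question for every measure with lacunary support (Theorem~\ref{crit}).

One might expect that boundedness of $L_n$ forces $\lambda_n$ to decay, or at least forces $S$ to have capacity zero. Theorem~\ref{cantor} disproves both statements. It also settles a question on Lagrange interpolation. Korovkin constructed a perfect set on which a subsequence of the interpolation Lebesgue constants is bounded and, according to \cite{BDP}, remarked that a modification would bound the whole sequence. Goncharov and Paksoy \cite{GP} refuted a related claim of Mergelyan and conjectured that no perfect set admits bounded Lebesgue constants. Our set is a counterexample. We do not obtain a criterion for arbitrary measures.

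We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the running indices and points, and $a\sim b$ if $a\lesssim b\lesssim a$. The norm $\|\cdot\|_\infty$ is the supremum over $S$, the norms $\|\cdot\|_1,\|\cdot\|_2$ refer to $\mu$, and $m(x)=\mu(\{x\})$. We use standard facts from \cite{Sz}, in particular the Christoffel--Darboux formula
\begin{equation}\label{CD}
K_n(z,w)=\lambda_n\frac{p_{n+1}(z)p_n(w)-p_n(z)p_{n+1}(w)}{z-w}.
\end{equation}
The minus signs in the recurrence of \cite{OS3} correspond to replacing $p_n$ by $(-1)^np_n$, which does not change $K_n$.

\section{Orthogonality measure}

We say that the coefficients have \emph{geometric size} if there are positive numbers $t_n$ and constants $q_0,q_1$ such that
\begin{equation}\label{E}
0<q_0\le t_{n+1}/t_n\le q_1<1,\qquad \lambda_n\sim t_n,\qquad |\beta_n|\lesssim t_n.
\end{equation}
Assume this throughout the section. Then $J$ is compact. Each $x\in S\setminus\{0\}$ is an eigenvalue with eigenvector $(p_k(x))_{k\ge0}$, and $m(x)^{-1}=\sum_kp_k(x)^2$. The column vectors $\Phi_n=(p_n,p_{n+1})$ satisfy
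\begin{equation}\label{transfer}
\Phi_{n+1}(z)=B_n(z)\Phi_n(z),\qquad
B_n(z)=\begin{pmatrix}0&1\\ -\lambda_n/\lambda_{n+1}&(z-\beta_{n+1})/\lambda_{n+1}\end{pmatrix}.
\end{equation}
For each fixed $R$, the matrices $B_n(z)^{\pm1}$ are uniformly bounded for $|z|\le Rt_n$.

There is a constant $R_0$ such that
\begin{equation}\label{tail}
\Big(\sum_{k>n}p_k(x)^2\Big)^{1/2}\le\frac{R_0t_n}{|x|}\,|p_n(x)|,\qquad x\in S,\quad |x|\ge R_0t_n.
\end{equation}
Indeed, let $J'$ be the restriction of $J$ to the indices $k>n$, and let $\psi=(p_k(x))_{k>n}$. Then $\|J'\|\lesssim t_n$ and $(x-J')\psi=(\lambda_np_n(x),0,0,\ldots)$, so it suffices to invert $x-J'$.

An infinite compact set $S$ will be called \emph{lacunary} if for some $\delta>0$
$$|x-y|\ge\delta\max(|x|,|y|),\qquad x,y\in S,\ x\ne y.$$
Such a set accumulates only at $0$ and has a bounded number of points in each region $r<|y|\le2r$.

\begin{thm}\label{measure}
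Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\lambda_{n+1}/\lambda_n\to q\in(0,1)$ and $\beta_n/\lambda_n\to b\in\mathbb R$;
\item[(b)] the coefficients satisfy \eqref{E}, and $\sum_{k\le n}p_k(0)^2\lesssim p_n(0)^2$.
\end{itemize}
Then $S$ is lacunary and
\begin{equation}\label{M0}
\int_{|y|\le|x|}|y|\,d\mu(y)\lesssim|x|\,m(x),\qquad x\in S\setminus\{0\}.
\end{equation}
\end{thm}

\noindent{\bf Remark.} In case (a), condition \eqref{E} holds with $t_n=\lambda_n$ for large $n$. The support may lie on both sides of $0$, and $0$ may carry mass. Each of (a) and (b) is implied by the hypotheses of \cite{OS3}.

\medskip
The proof rests on two lemmas.

\begin{lem}\label{scale}
Assume \eqref{E}. Let $\varepsilon>0$, and let positive numbers $N_n\sim N_{n+1}$ satisfy:
\begin{itemize}
\item[(i)] $|\Phi_n(z)|\lesssim N_n$ for complex $|z|\le\varepsilon t_n$;
\item[(ii)] for each small real $x\ne0$ there is $n$ with $|x|\sim t_n$ and $|\Phi_n(x)|\gtrsim N_n$;
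\item[(iii)] $\sum_{k\ge n}t_kN_k^{-2}\lesssim t_nN_n^{-2}$.
\end{itemize}
Then $S$ is lacunary, $m(x)\sim N_n^{-2}$ for $x\in S$ with $|x|\sim t_n$, and \eqref{M0} holds.
\end{lem}

\begin{proof}
By \eqref{transfer} the index may be shifted by a bounded amount. So (i) holds on $|z|\le Rt_n$ for each fixed $R$, and (ii) holds for every $n$ with $t_n\sim|x|$.

It suffices to consider small $x\in S\setminus\{0\}$. Let $n$ be the least index with $R_0t_n\le|x|/4$. By \eqref{tail} and (ii) we have $|p_n(x)|\sim N_n$. By \eqref{CD}, (i) and Cauchy's estimates,
$$K_n(x,x)\lesssim N_n^2,\qquad |K_n(x,y)-K_n(x,x)|\lesssim N_n^2\,\frac{|x-y|}{|x|}\quad(|y|\le|x|).$$
Together with \eqref{tail} this gives $m(x)^{-1}\sim N_n^2$.

Let $y\in S$, $|y|\le|x|$ and $0<|x-y|\le\delta|x|$. If $\delta$ is a small constant, then $|p_n(y)|\le2|p_n(x)|$ and $K_n(x,y)\ge p_n(x)^2/2$. On the other hand, orthogonality of the eigenvectors and \eqref{tail} give
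$$|K_n(x,y)|=\Big|\sum_{k>n}p_k(x)p_k(y)\Big|\le\tfrac18|p_n(x)p_n(y)|\le\tfrac14p_n(x)^2.$$
This contradiction shows that $S$ is lacunary. Each $n$ therefore corresponds to a bounded number of points $x$, and \eqref{M0} follows from (iii).
\end{proof}

The next lemma is a uniform version of Perron's theorem on difference equations (cf.\ \cite{P}). We include the usual cone argument.

\begin{lem}\label{perron}
Let $A_n\to A$, where $A$ and all $A_n$ are invertible matrices. Let $w_{n+1}=A_nw_n$ with $w_0\ne0$. Then there is a number $\rho$, the modulus of an eigenvalue of $A$, such that for every $\eta>0$
$$(\rho e^{-\eta})^k\lesssim|w_{n+k}|/|w_n|\lesssim(\rho e^{\eta})^k,\qquad n,k\ge0.$$
\end{lem}

\begin{proof}
Let $\rho_1<\dots<\rho_l$ be the moduli of the eigenvalues. The lower estimate holds with $\rho_1$ and the upper one with $\rho_l$.

Fix $i<l$ and a small $\eta$. Write $w=w^-+w^+$ according to the spectral subspaces for the moduli $\le\rho_i$ and $\ge\rho_{i+1}$. In a suitable norm of the form $|w|=\max(|w^-|,|w^+|)$ we have, for large $n$,
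$$|(A_nw)^-|\le\rho_ie^\eta|w|,\qquad |(A_nw)^+|\ge\rho_{i+1}e^{-\eta}|w|\ \text{ if }|w^+|\ge|w^-|.$$
So the cone $|w^+|\ge|w^-|$ is eventually invariant. If $w_n$ lies in it for large $n$, the lower estimate holds with $\rho_{i+1}$. Otherwise the upper estimate holds with $\rho_i$. For small $\eta$ these alternatives exclude each other, so the outcome does not depend on $\eta$. Take for $\rho$ the largest $\rho_i$ for which the lower estimate holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measure}]
We verify the assumptions of Lemma~\ref{scale}.

\emph{Case} (b). Put $N_n=|p_n(0)|$. Then $N_n\lesssim N_k$ for $k\ge n$, which gives (iii) and, with \eqref{rec}, $N_{n+1}\sim N_n$. For $R_n=p_n/p_n(0)$, formula \eqref{CD} reads
$$R_{n+1}(z)-R_n(z)=\frac{z}{\lambda_np_n(0)p_{n+1}(0)}\sum_{k\le n}p_k(0)^2R_k(z).$$
The right side is $O(|z|/t_n)$ as long as $|R_k(z)|\le2$ for $k\le n$. Since $\sum_{k\le n}1/t_k\lesssim1/t_n$, induction gives $|R_k(z)-1|\le1/2$ for $k\le n+1$ and $|z|\le\varepsilon t_n$, if $\varepsilon$ is small. This proves (i) and (ii).

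\emph{Case} (a). Put
$$u_n=\Phi_n(0),\qquad v_n=t_n\Phi_n'(0),\qquad N_n=|u_n|+|v_n|.$$
With $E=\operatorname{diag}(0,1)$ we have
$$u_{n+1}=B_n(0)u_n,\qquad v_{n+1}=\frac{t_{n+1}}{t_n}B_n(0)v_n+\frac{t_{n+1}}{\lambda_{n+1}}Eu_n.$$
The matrices $B_n(0)$ tend to a matrix $B$ with determinant $1/q$. If $r$ is its spectral radius, the moduli of its eigenvalues are $r$ and $1/(qr)$. Lemma~\ref{perron} assigns a rate $\sigma\in\{r,1/(qr)\}$ to $u_n$, and a rate $\rho\ge\sigma$ to the pair $(u_n,v_n)$. By \eqref{CD} we have $|u_n||v_n|\gtrsim K_n(0,0)\ge1$, so also $\rho\ge1/\sigma$. Therefore
$$\rho\ge\max(1,\sigma,qr).$$
Fix $\eta>0$ with $qe^{4\eta}<1$. Since $\rho\ge1$, we get $t_kN_k^{-2}\lesssim(qe^{3\eta})^{k-n}t_nN_n^{-2}$ for $k\ge n$, and (iii) follows.

The remainder $e_n(z)=\Phi_n(z)-u_n-(z/t_n)v_n$ satisfies
$$e_0=0,\qquad e_{k+1}(z)=B_k(z)e_k(z)+\frac{z^2}{\lambda_{k+1}t_k}Ev_k.$$
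Let $|z|\le t_n$. In a suitable norm, $\|B_j(z)\|\le re^\eta(1+Ct_n/t_j)$ for all $j\le n$ exceeding a fixed index. Hence $\|B_{n-1}(z)\cdots B_{k+1}(z)\|\lesssim(re^\eta)^{n-k}$. Since $\rho\ge qr$, we obtain
\begin{equation}\label{rem}
|e_n(z)|\lesssim\frac{|z|^2}{t_n^2}\,N_n\sum_{k<n}\Big(\frac{q^2re^{4\eta}}{\rho}\Big)^{n-k}\lesssim\frac{|z|^2}{t_n^2}\,N_n.
\end{equation}
This proves (i).

For (ii), put $\zeta_n=|x|/t_n$ and $\varphi_n=|u_n|/N_n$. By \eqref{rem}, if $\zeta_n\le1$ then
$$|\Phi_n(x)|/N_n\ge|\varphi_n-\zeta_n(1-\varphi_n)|-C\zeta_n^2.$$
If $\zeta_n\le\zeta^*$, a small constant, the right side is at least $\zeta_n/4$ unless $1/2<\varphi_n/\zeta_n<2$. Since $\sigma\le\rho$, we have
$$\varphi_{n+k}/\zeta_{n+k}\lesssim(qe^{3\eta})^k\,\varphi_n/\zeta_n.$$
So for a fixed large $k$ the exception cannot occur at both $n$ and $n+k$. Taking for $n+k$ the last index with $\zeta_{n+k}\le\zeta^*$ gives (ii).
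\end{proof}

\section{Boundedness of Dirichlet kernel}

We first solve the problem for lacunary supports, with no assumption on the recurrence coefficients. Put
$$D(r)=\min_{c\in\mathbb R}\int_{|y|\le r}|y-c|\,d\mu(y).$$

\begin{thm}\label{crit}
Let $S$ be lacunary. Then $\sup L_n<\infty$ if and only if there is $\varepsilon\in(0,1)$ such that
\begin{equation}\label{M}
D(\varepsilon|x|)\lesssim|x|\,m(x),\qquad x\in S\setminus\{0\}.
\end{equation}
\end{thm}

\begin{proof}
We compare $s_n$ with Lagrange interpolation, whose behavior on monotone sequences was studied in \cite{OS1}. Let $X\subset S\setminus\{0\}$ be finite, with $|x|\ge r$ on $X$, and let $c\in S\setminus X$. Put
$$\omega_X(z)=\prod_{x\in X}\Big(1-\frac zx\Big),\qquad
\ell_x(z)=\frac{z-c}{x-c}\,\frac{\omega_{X\setminus\{x\}}(z)}{\omega_{X\setminus\{x\}}(x)}\quad(x\in X).$$
The $\ell_x$ and $\omega_X/\omega_X(c)$ form the Lagrange basis for the nodes $X\cup\{c\}$.

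Lacunarity gives $\sum_{x\in X}1/|x|\lesssim1/r$. It also gives $|\omega_X(y)|\gtrsim1$ for $y\in S\setminus X$. Indeed, the factors with $|x|\ge2|y|$ have product bounded below, those with $|x|\le|y|/2$ are at least $1$ in modulus, and the boundedly many others are at least $\delta$ in modulus. Hence, for complex $z$ and for polynomials $Q$ of degree at most $\#X$,
\begin{equation}\label{lag}
\begin{gathered}
|\omega_X(z)|\le e^{C|z|/r},\qquad |\ell_x(z)|\lesssim e^{C|z|/r}\,\frac{|z-c|}{|x|},\\
|Q(z)|\lesssim e^{C|z|/r}\|Q\|_\infty .
\end{gathered}
\end{equation}
The last estimate is Lagrange's formula with $c=0$. All constants here depend only on $\delta$.

\emph{Sufficiency.} Enumerate $S\setminus\{0\}$ as follows. Let $T_j=S\setminus\{\xi_1,\ldots,\xi_{j-1}\}$, and let $\varrho_j$ be the largest modulus in $T_j$. Choose as $\xi_j$ a point of largest mass among the $y\in T_j$ with $|y|>\varepsilon\varrho_j$. There are boundedly many such $y$, and one of them has modulus $\varrho_j$. So \eqref{M} implies
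\begin{equation}\label{greedy}
\min_c\int_{T_j}|y-c|\,d\mu(y)\lesssim|\xi_j|\,m(\xi_j).
\end{equation}

Fix $n\ge1$. Put $X=\{\xi_1,\ldots,\xi_n\}$, $T=T_{n+1}$ and $r=\min_X|x|$. Then $|y|\le r/\varepsilon$ on $T$. Let $c\in T$ be a median of $\mu|_T$, and let $D=\int_T|y-c|\,d\mu>0$. By \eqref{lag} and \eqref{greedy}, for $x\in X$ and $y\in T$,
\begin{equation}\label{onT}
|\omega_X(y)|\sim1,\qquad|\ell_x(y)|\lesssim|y-c|/|x|,\qquad D\lesssim|x|\,m(x).
\end{equation}

Let $|f|\le1$, $h=f-s_nf$ and $a_x=-h(x)$. Orthogonality of $h$ to $\omega_X$ and to $\ell_x$ means that
\begin{equation}\label{normal}
\int_Th\,\omega_X\,d\mu=0,\qquad m(x)a_x=\int_Th\,\ell_x\,d\mu.
\end{equation}
Put $F=f-\sum_Xf(x)\ell_x$ and $G=\sum_Xa_x\ell_x$. By \eqref{onT}, $|F|\lesssim1$ on $T$. By Lagrange's formula, $h-F+G$ is a multiple of $\omega_X$. Hence $h=\Pi(F-G)$ on $T$, where
$$\Pi\phi=\phi-\omega_X\int_T\phi\,\omega_X\,d\mu\Big/\int_T\omega_X^2\,d\mu .$$
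The operator $\Pi$ is an orthogonal projection in $L^2(T,\mu)$. It is also uniformly bounded in the supremum norm, because $|\omega_X|\sim1$ on $T$.

With $U=\sum_X|a_x|/|x|$, formulas \eqref{onT} and \eqref{normal} give
$$D\sum_X\frac{a_x^2}{|x|}\lesssim\sum_Xm(x)a_x^2=\int_T(\Pi F)\,G\,d\mu-\int_T(\Pi G)^2d\mu\lesssim DU.$$
By the Schwarz inequality $U^2\lesssim U/r$, that is, $U\lesssim1/r$. So $G$, and hence $h$, is uniformly bounded on $T$. Now \eqref{normal} gives $|a_x|\lesssim D/(|x|m(x))\lesssim1$. Thus $\|h\|_\infty\lesssim1$, and $L_n$ is bounded.

\emph{Necessity.} Let $L_n\le\Lambda$ for all $n$, and fix $x\in S\setminus\{0\}$. We claim that for each $\eta\in(0,1)$ there is $r$ such that
\begin{equation}\label{annulus}
|x|\lesssim r\le|x|/2,\qquad\mu(\{\eta r<|y|\le r\})\lesssim m(x),
\end{equation}
with constants depending only on $\eta,\Lambda,\delta$.

Take $X=\{y\in S:|y|>\kappa|x|\}$ with a small $\kappa$, and take $c=0$ and $n=\#X$. Let $1_x$ be the indicator of $\{x\}$ and put $Q=s_n1_x$. By \eqref{lag},
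$$\|Q-1_x\|_\infty\le(1+\Lambda)\|\ell_x-1_x\|_\infty\lesssim\kappa.$$
Fix $\kappa$ so that the left side is at most $1/2$. Then $Q(x)\ge1/2$, and by \eqref{lag} the function $Q(xz)$ is uniformly bounded on $|z|<2$.

The analytic functions on this disc with a given bound, and with modulus at least $1/2$ at $z=1$, form a compact family. Each of them is free of zeros on some annulus $\eta\varrho\le|z|\le\varrho$ with $0<\varrho\le1/2$. By compactness, $\varrho$ and the minimum modulus on the annulus can be bounded below uniformly. Since $\|Q\|_2^2\le m(x)$, the claim follows.

Let $\eta$ be small, to be fixed below, and take $r$ as in \eqref{annulus}. Now put
$$X=\{y\in S:|y|>r\},\quad T=S\setminus X,\quad T'=\{y\in S:|y|\le\eta r\},$$
and $n=\#X$, $D=D(\eta r)$. Let $c\in T'$ be a median of $\mu|_{T'}$. Define $f(y)=\operatorname{sign}(y-c)$ on $T'\setminus\{c\}$ and $f=0$ off $T'$. Choose $f(c)\in[-1,1]$ so that $\int f\,d\mu=0$.

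The constants $C_1,C_2$ below do not depend on $\eta$. By \eqref{lag} and Cauchy's estimate, $p=s_nf$ has Lipschitz constant at most $C_1/r$ on $[-r,r]$. Hence
$$\|p\|_2^2=\int f\,(p-p(c))\,d\mu\le C_1D/r.$$
The polynomial $V(z)=(z-c)\,\omega_{X\setminus\{x\}}(z)$ has degree $n$ and vanishes on $X\setminus\{x\}$. For small $\eta$ its second factor is at least $1/2$ on $T'$. Also
$$\int_T(y-c)^2d\mu\le2\eta rD+4r^2\mu(T\setminus T').$$
Therefore, by the Schwarz inequality on $T$,
\begin{align*}
\frac D2\le\int fV\,d\mu&=\int pV\,d\mu\\
&\le\Lambda|V(x)|\,m(x)+C_2\big(\eta D^2+rD\,\mu(T\setminus T')\big)^{1/2}.
\end{align*}
Fix $\eta$ with $C_2\sqrt\eta\le1/8$. Then $D\lesssim|V(x)|m(x)+r\mu(T\setminus T')$. By \eqref{lag} and \eqref{annulus} this is $O(|x|m(x))$. Since $\eta r\gtrsim|x|$ and $D(\cdot)$ is nondecreasing, \eqref{M} follows.
\end{proof}

For coefficients of geometric size, lacunarity need not be assumed. Condition (ii) below is the classical necessary condition of Newman and Rudin \cite{NR}. In this class it turns out to be sufficient.

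\begin{thm}\label{geom}
Assume \eqref{E}. The following are equivalent:
\begin{itemize}
\item[(i)] $s_nf\to f$ uniformly on $S$ for every $f\in C(S)$;
\item[(ii)] $\sup_n\|p_n\|_1\|p_n\|_\infty<\infty$;
\item[(iii)] $S$ is lacunary and \eqref{M} holds for some $\varepsilon\in(0,1)$.
\end{itemize}
\end{thm}

\begin{proof}
The norm of $s_n-s_{n-1}$ is $\|p_n\|_1\|p_n\|_\infty$, so (i) implies (ii). By Theorem~\ref{crit}, it remains to show that (ii) implies both (i) and the lacunarity of $S$. Put $M_n=\|p_n\|_\infty$.

By \eqref{rec} we have $\|x^2p_n\|_2\lesssim t_n^2$. So for a large constant $R$,
$$\int_{|x|>Rt_n}x^2p_n^2\,d\mu\le\frac{\lambda_n^2}2,\qquad
\int_{|x|>Rt_n}|xp_np_{n+1}|\,d\mu\le\frac{\lambda_n}2.$$
Since $\int x^2p_n^2\,d\mu\ge\lambda_n^2$, there are points $y_n\in S$ with $|y_n|\sim t_n$. Since $\int xp_np_{n+1}\,d\mu=\lambda_n$, we get $\|p_np_{n+1}\|_1\gtrsim1$. By (ii) this yields $M_{n+1}\sim M_n$.

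Next we show that for every fixed $R$ the numbers
$$W_n=M_n^{-1}\max_{|z|\le Rt_n}|\Phi_n(z)|$$
are bounded. Given $d$, choose $d$ of the points $y_k$ in the disc $|z|\le Rt_n/2$, with mutual distances at least $c_dt_n$. The vector polynomial $I$ of degree less than $d$ which interpolates $\Phi_n$ at these points is bounded by $C_dM_n$ on $|z|\le Rt_n$. Divide $\Phi_n-I$ by the Blaschke product of this disc with the $d$ chosen zeros. On $|z|\le Rt_{n+1}$ each Blaschke factor has modulus at most $q_2=(2q_1+1)/(2+q_1)<1$. The maximum principle gives
$$|\Phi_n(z)|\le\big(q_2^d(W_n+C_d)+C_d\big)M_n,\qquad|z|\le Rt_{n+1}.$$
By \eqref{transfer}, $W_{n+1}\le Cq_2^dW_n+C_d'$ with $C$ independent of $d$. Choosing $d$ with $Cq_2^d\le1/2$ shows that $W_n$ is bounded.

Let $|f|\le1$ and $c_k=\int fp_k\,d\mu$. By (ii), $|c_k|\lesssim1/M_k$. Cauchy's estimate now gives, for each fixed $R$,
\begin{equation}\label{smooth}
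|(s_nf)'(z)|\lesssim\sum_{k\le n}1/t_k\lesssim1/t_n,\qquad|z|\le Rt_n.
\end{equation}
The expansion of $f$ converges in $L^2(\mu)$, hence at every atom. By \eqref{tail}, if $x\in S$ and $|x|\ge R_0t_k$, then
$$\frac{|p_{k+1}(x)|}{M_{k+1}}\le\frac{Ct_k}{|x|}\,\frac{|p_k(x)|}{M_k}.$$
Summing over $k\ge n$, we get for a large constant $R_1$
\begin{equation}\label{resolved}
|f(x)-s_nf(x)|\lesssim t_n/|x|,\qquad x\in S,\quad|x|\ge R_1t_n.
\end{equation}
For a fixed large $l$ and $n\ge l$, the point $y_{n-l}$ satisfies $R_1t_n\le|y_{n-l}|\lesssim t_n$. So \eqref{smooth} and \eqref{resolved} bound $s_nf$ on all of $S$, which proves (i).

Finally let $x,y\in S$ be distinct, with $|x|/2\le|y|\le|x|$. Take $f=1_x$, and let $n$ be the least index with $t_n\le c|x|$, where $c$ is a small constant. Then \eqref{resolved} gives $s_nf(x)-s_nf(y)\ge1/2$. By \eqref{smooth}, $|x-y|\gtrsim t_n\sim|x|$. Hence $S$ is lacunary.
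\end{proof}

We can now give the form of \cite[Theorem 2]{OS3} without additional hypotheses.

\begin{thm}\label{ratio}
Let $J$ be bounded, and suppose that $\lambda_{n+1}/\lambda_n\to q\in(0,1]$ and $\beta_n/\lambda_n\to b\in\mathbb R$. Then $s_nf\to f$ uniformly on $S$ for every $f\in C(S)$ if and only if $q<1$. Uniform convergence also holds under assumption {\rm(b)} of Theorem~\ref{measure}.
\end{thm}

\begin{proof}
Condition \eqref{M0} implies \eqref{M}. So the positive statements follow from Theorems~\ref{measure} and~\ref{crit}.

Let $q=1$ and suppose that $L_n$ is bounded. We use weak limits of the kind studied by Nevai \cite{N}. For a unit vector $e=(e_0,e_1)$, let $\nu_{n,e}$ be the image of $(e\cdot\Phi_n)^2d\mu$ under the map $x\mapsto x/\lambda_n-b$. Near the $n$th row, the entries of $J/\lambda_n-b$ tend to those of the two-sided Jacobi matrix with diagonal $0$ and off-diagonal $1$. By convergence of moments, $\nu_{n,e}$ tends weakly to
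$$d\nu_e=\frac{(1+e_0e_1y)\,dy}{\pi\sqrt{4-y^2}},\qquad|y|<2.$$
The same is true if $e$ is replaced by unit vectors tending to $e$.

Put $M=\max_S|\Phi_n|$. One of $p_n,p_{n+1}$, call it $p$, has $\|p\|_\infty\ge M/\sqrt2$, and hence $\|p\|_1\lesssim1/M$. For large $n$, the integral of $p^2$ over $\{|x/\lambda_n-b|<1/2\}$ is bounded below. So this set contains a point $x_n\in S$ with $|\Phi_n(x_n)|\gtrsim M$. Let $e^{(n)}$ be a unit vector orthogonal to $\Phi_n(x_n)$. By \eqref{CD}, for $y\in S\setminus\{x_n\}$,
$$|K_n(x_n,y)|=\frac{\lambda_n|\Phi_n(x_n)|\,|e^{(n)}\cdot\Phi_n(y)|}{|x_n-y|}\gtrsim\frac{\lambda_n\,(e^{(n)}\cdot\Phi_n(y))^2}{|x_n-y|}.$$
The measure $\nu_{n,e^{(n)}}$ has no atom at $x_n/\lambda_n-b$. Pass to a subsequence along which $e^{(n)}\to e$ and $x_n/\lambda_n-b\to y^*\in[-1/2,1/2]$. Along it,
$$\liminf L_n\gtrsim\int\frac{d\nu_e(y)}{|y-y^*|}=\infty,$$
because the density of $\nu_e$ is bounded below on $[-1,1]$. This is a contradiction.
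\end{proof}

\noindent{\bf Example 1.} Let $S=\{0\}\cup\{q^k:k\ge0\}$ and $m_k=m(q^k)$. Condition \eqref{M} holds for every nonincreasing sequence $m_k$, whatever the mass at $0$. It also holds if $m_k\sim\theta^k$ with $0<\theta<1$. This covers the little $q$-Jacobi and little $q$-Laguerre measures for all parameters of positive orthogonality.

\medskip
\noindent{\bf Example 2.} Geometric size alone does not suffice. On the same set take $m(0)=0$ and summable masses with $m_{k+1}/m_k\in\{q,1/q\}$, where the value $1/q$ occurs in arbitrarily long runs. Along such a run $q^km_k$ is constant. For every $c$ we have $|q^k-c|\ge q^k/2$, except for a bounded number of $k$. So \eqref{M} fails at the starting points of the runs, and $L_n$ is unbounded.

Nevertheless \eqref{E} holds with $t_n=q^n$. Let $P_n$ be the monic orthogonal polynomial and put $\pi_n=q^{n(n-1)/2}$. Comparison with $z\prod_{j\le n-2}(z-q^j)$ gives $\|P_n\|_2\lesssim\pi_n\sqrt{m_n}$. Conversely, since $m_j\ge q^{n-j}m_n$ for $j\le n$,
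$$1=\sum_{j\le n}\frac{P_n(q^j)}{\prod_{i\le n,\,i\ne j}(q^j-q^i)}
\lesssim\|P_n\|_2\sum_{j\le n}\frac{q^{(n-j)(n-j-1)/2}}{\pi_n\sqrt{m_j}}\lesssim\frac{\|P_n\|_2}{\pi_n\sqrt{m_n}}.$$
Thus $\lambda_n=\|P_{n+1}\|_2/\|P_n\|_2\sim q^n$.

For $j\le n-2$, let $\ell$ be the Lagrange polynomial of $q^j$ for the nodes $0,1,q,\ldots,q^{n-2}$. On $[0,q^{n-1}]$ we have $|\ell(y)|\lesssim yq^{-j}q^{(n-j-1)(n-j-2)/2}$. Since $\ell\perp p_n$,
$$m_jp_n(q^j)^2\le m_j^{-1}\int_{[0,q^{n-1}]}\ell^2\,d\mu\lesssim q^{n-j}q^{(n-j-1)(n-j-2)}.$$
Hence $\beta_n=\sum_jq^jm_jp_n(q^j)^2\lesssim q^n$.

As $S\subset[0,1]$, the coefficients $\alpha_{n+1},\gamma_n$ of \cite{OS3} are positive. The relations $\alpha_n+\gamma_n=\beta_n$ and $\alpha_{n+1}\gamma_n=\lambda_n^2$ then give $\alpha_{n+1}\sim\gamma_n\sim q^n$. So the limits in Theorem~\ref{ratio} cannot be replaced by two-sided bounds.

\section{Coefficients without decay}

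\begin{thm}\label{cantor}
There is a sequence $x_0,x_1,\ldots$ of distinct real numbers whose closure $S$ is a Cantor set of logarithmic capacity $1$, with the following properties.
\begin{itemize}
\item[(i)] The Lebesgue constants on $S$ of Lagrange interpolation at $x_0,\ldots,x_{n-1}$ are bounded.
\item[(ii)] For small $\theta>0$, the measure $\mu=(1-\theta)\sum_k\theta^k\delta_{x_k}$ satisfies $\sup L_n<\infty$ and $\lambda_n\sim1$.
\end{itemize}
\end{thm}

\begin{proof}
The nodes will be distributed evenly over the branches of a binary tree, as in \cite{GP}. However, the branches of one generation will have different lengths.

\emph{Construction.} Let $A$ be a large constant. Write $[j]_t$ for the residue of $j$ modulo $2^t$, and $v(k)$ for the exponent of $2$ in $k$. Put
\begin{gather*}
g(u)=A\sqrt u,\qquad\Delta_t(u)=g(u+2^t)-g(u),\qquad H_t(j)=\Delta_t([j]_t),\\
\kappa_t=A2^{t/2}/11,\qquad\varepsilon_t=2e^{-\kappa_t},\qquad\varepsilon_{-1}=0.
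\end{gather*}
The sum $\sum_t2^t\varepsilon_{t-1}$ is as small as we wish for large $A$. The function $\Delta_t$ is decreasing. Moreover $2\sqrt{s+1}-\sqrt s-\sqrt{s+2}>1/11$ for $0\le s\le1$. Hence, for integers $u\ge0$ with $u\equiv j\pmod{2^t}$,
\begin{equation}\label{concave}
\Delta_t(u)\le H_t(j),\qquad\text{and}\qquad\Delta_t(u)\le H_t(j)-\kappa_t\ \text{ if }u\ge2^t.
\end{equation}
In particular $H_{t+1}(j)\le2H_t(j)-\kappa_t$.

Set $x_0=0$. Given $x_i$ for $i<2^t$, define for $0\le r<2^t$
$$G_t(r)=\prod_{i<2^t,\ i\ne r}|x_r-x_i|,\qquad d_t(r)=\frac{e^{H_t(r)}}{G_t(r)},\qquad x_{2^t+r}=x_r+d_t(r).$$
Extend $G_t$ and $d_t$ with period $2^t$. Then $x_i$ is the sum of the $d_t(i)$ over those $t$ for which $2^t$ occurs in the binary expansion of $i$. We prove by induction that
\begin{equation}\label{shrink}
d_{t+1}(j)\le\varepsilon_td_t(j).
\end{equation}

Suppose this holds for $t<T$. Consider indices below $2^{T+1}$, and let $t\le T$. Then $0\le x_i-x_{[i]_t}\le2d_t(i)$, and
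\begin{equation}\label{dist}
|x_i-x_j|=d_v(j)\,e^{O(\varepsilon_v)},\qquad v=v(i-j).
\end{equation}
Here and in the next two formulas the $O$-constants are absolute. In particular the points are distinct. If $i\equiv i'$, $j\equiv j'$ and $i\not\equiv j$ modulo $2^t$, it follows that
\begin{equation}\label{stable}
|x_i-x_j|=|x_{i'}-x_{j'}|\,e^{O(\varepsilon_{t-1})}.
\end{equation}
So if $I$ is a block of $2^t$ consecutive indices, and $i^*\in I$ is congruent to $j$ modulo $2^t$, then
\begin{equation}\label{block}
\prod_{i\in I,\ i\ne i^*}|x_j-x_i|=G_t(j)\,e^{O(2^t\varepsilon_{t-1})}.
\end{equation}
Applying this to the two halves of $[0,2^{T+1})$ gives $G_{T+1}(j)\ge\frac12d_T(j)G_T(j)^2$ for large $A$. Therefore
$$d_{T+1}(j)\le\frac{2e^{2H_T(j)-\kappa_T}}{d_T(j)G_T(j)^2}=\varepsilon_Td_T(j).$$

Thus \eqref{shrink}--\eqref{block} hold for all indices. The closure $S$ is compact. It is perfect, because $x_{r+2^t}\to x_r$. It is covered by $2^t$ intervals whose total length tends to $0$. Hence it is a Cantor set. From now on $A$ is fixed.

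\emph{Products.} Let $k=2^{t_1}+2^{t_2}+\cdots$ with $t_1>t_2>\cdots$, and put $F(j,k)=\sum_lH_{t_l}(j)$. Split $\{1,\ldots,k\}$ into consecutive blocks of lengths $2^{t_1},2^{t_2},\ldots$. The last element of the $l$th block is an odd multiple of $2^{t_l}$. Since $G_td_t=e^{H_t}$, formulas \eqref{dist} and \eqref{block} give
\begin{equation}\label{prod}
\prod_{i=1}^k|x_j-x_{j\pm i}|\sim e^{F(j,k)},
\end{equation}
where $k\le j$ in the case of the minus sign.

Telescoping shows that $F(j,j)=g(j)$. Telescoping along the same blocks and using \eqref{concave}, we get $g(j)-g(j-k)\le F(j,k)$ for $k\le j$. In the same way, the number
$$\Gamma(j,k)=F(j,k)-g(j+k)+g(j)$$
satisfies
\begin{equation}\label{gain}
\Gamma\ge0,\qquad\Gamma\ge\kappa_{t_1}\ \text{ if }j\ge2^{t_1},\qquad\Gamma\ge\kappa_{t_2}\ \text{ if }k>2^{t_1}.
\end{equation}
Let $\omega_n(z)=\prod_{i<n}(z-x_i)$. For $m\ge n$, \eqref{prod} gives $|\omega_n(x_m)|\sim e^{g(m)-F(m,m-n)}$. Consequently
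\begin{equation}\label{omega}
\|\omega_n\|_\infty\sim e^{g(n)},\qquad|\omega_{j+k+1}'(x_j)|\sim e^{g(j+k)+\Gamma(j,k)}.
\end{equation}

\emph{Proof of} (i). Let $\ell_j$, $j<n$, be the Lagrange polynomials for $x_0,\ldots,x_{n-1}$. By density it suffices to bound $\sum_j|\ell_j(x_m)|$ for $m\ge n$. Given $j$, put $v=v(m-j)$. Let $N$ be the least integer with $N\ge n$ and $N\equiv j\pmod{2^v}$, and put $k=N-j$. By \eqref{stable}, adding the nodes $x_n,\ldots,x_{N-1}$, fewer than $2^v$ in number, changes $|\ell_j(x_m)|$ by a factor $\sim1$. So by \eqref{dist} and \eqref{omega},
$$|\ell_j(x_m)|\sim\frac{|\omega_N(x_m)|}{|\omega_{N+1}'(x_j)|}\,\frac{|x_j-x_N|}{|x_j-x_m|}
\lesssim e^{-\Gamma(j,k)}\,\frac{d_{v(k)}(j)}{d_v(j)}.$$
Since $v(k)\ge v$, every term is bounded. At most one $j$ has $2^v\ge n$. For the others $N<2n$ and $k-2^v<n-j\le k$. Let $2^t\le k<2^{t+1}$.

If $j\ge2^t$, then \eqref{gain} gives $\Gamma\ge c\sqrt{n-j}$ with a constant $c>0$. These terms have a bounded sum.

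If $j<2^t$, then $n/3<2^t<2n$, which leaves at most three values of $t$. Fix one of them and distinguish three cases.
\begin{itemize}
\item If $k>2^t$, then $k-2^t$ is a positive multiple of $2^v$. So $0<n-j-2^t\le k-2^t$, and \eqref{gain} gives $\Gamma\ge c\sqrt{n-j-2^t}$. These terms have a bounded sum.
\item If $k=2^t$ and $v<t$, the term is $O(\varepsilon_{t-1})$ by \eqref{shrink}. There are at most $2^t$ such terms.
\item If $k=2^t$ and $v=t$, then $j=[m]_t$. This is a single term.
\end{itemize}
This proves (i).

Let $I_n$ denote interpolation at $x_0,\ldots,x_n$, and let $\Lambda=\sup\|I_n\|$. Every monic polynomial $P$ of degree $n$ satisfies $P-I_{n-1}P=\omega_n$. By \eqref{omega}, the least norm of such a polynomial on $S$ is $\sim e^{A\sqrt n}$. So the Chebyshev constant of $S$, which equals its capacity \cite[Section 5.5]{R}, is $1$.

\emph{Proof of} (ii). Let $|f|\le1$ and $h=f-s_nf$. Orthogonality of $h$ to the Lagrange polynomials $\ell_j$ of $I_n$ gives
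$$|h(x_j)|=\Big|\sum_{k>n}\theta^{k-j}\ell_j(x_k)h(x_k)\Big|\le\frac{\Lambda\theta}{1-\theta}\|h\|_\infty,\qquad j\le n.$$
We have $h=f-I_nf+I_nh$. Hence $\|h\|_\infty\le2(1+\Lambda)$ as soon as $\Lambda^2\theta/(1-\theta)\le1/2$. So $L_n$ is bounded.

The monic orthogonal polynomials satisfy $\|P_n\|_2\le\|\omega_n\|_2\lesssim\theta^{n/2}e^{g(n)}$. The operator $I_n-I_{n-1}$ has norm $\|\omega_n\|_\infty\sum_{j\le n}|\omega_{n+1}'(x_j)|^{-1}$, which is at most $2\Lambda$. Therefore
$$1=\sum_{j\le n}\frac{P_n(x_j)}{\omega_{n+1}'(x_j)}\lesssim\theta^{-n/2}e^{-g(n)}\|P_n\|_2.$$
Thus $\|P_n\|_2\sim\theta^{n/2}e^{g(n)}$. Since $0<g(n+1)-g(n)\le A$, we conclude that $\lambda_n=\|P_{n+1}\|_2/\|P_n\|_2\sim1$.
\end{proof}

\end{document}
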